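\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title{Sums of compact complex manifolds along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We ask how much of a compact complex manifold is controlled by an open subset as large as the complement of a curve, and we settle three questions. Can manifolds that contain a line be joined along their lines in every dimension, as they can in dimension three? If the complement of a line in $\PP^N$ is an open subset of a compact complex manifold, must it be dense? For exactly which dimensions must two submanifolds with ample normal bundles meet, when the compact ambient manifold is not assumed projective?

For every $N\ge 3$ we construct a simply connected compact complex $N$-manifold in which the complement of a line in $\PP^N$ occurs twice, as two disjoint open subsets. This manifold serves as a connecting piece, and it gives a connected sum along lines in all dimensions. It also shows that an injective holomorphic map between manifolds of the same dimension, with compact target, can have an essential singularity along a curve. Finally, it shows that an ample normal bundle forces intersections only in codimension one.

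Manifolds are connected throughout. Write the homogeneous coordinates of $\PP^N$ as $[x:w:v]$, with $x=(x_0,\dots,x_{N-3})$ and $v=(v_1,v_2)$, and put
$$\tau=\frac{\|(x,w)\|}{\|v\|}\in[0,\infty],\qquad L=\{\tau=0\},\qquad V=\PP^N\setminus L .$$
Then $L$ is a line and $\{\tau=\infty\}$ is a linear $\PP^{N-2}$.

\medskip

{\bf Definition} A curve $\ell$ in a complex $N$-manifold is a {\em line} if some neighborhood of $\ell$ is biholomorphic to a neighborhood of $L$ in $\PP^N$, with $\ell$ corresponding to $L$.

\medskip

Every iterated blow-up of $\PP^N$ contains lines. So does the twistor space of a self-dual 4-manifold that is conformally flat on some open set.

\medskip

{\bf Definition} Let $Y_1,\dots,Y_k$ be compact complex $N$-manifolds with lines $\ell_i\subset Y_i$. A {\em sum} of the $Y_i$ along the $\ell_i$ is a compact complex $N$-manifold that contains the $Y_i\setminus\ell_i$ as pairwise disjoint open subsets.

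\medskip

Kato [Ka85] joined threefolds by cutting out tubes around lines and identifying the boundaries. Donaldson and Friedman [DF89] developed a related operation for twistor spaces. Kato's gluing uses an automorphism of $\PP^3$ that exchanges the two sides of $\{\tau=1\}$. The Levi form of this hypersurface has signature $(N-2,1)$, so for $N\ge4$ no biholomorphism exchanges its sides. The same mechanism works in $\PP^{2n+1}$ if lines are replaced by $n$-planes, and gives the Schottky groups of Nori [No86]. Cano [Ca08] showed that such groups of projective transformations do not exist in even dimension. Theorem 2 constructs sums along lines for all $N\ge3$. Even for $N=3$ it keeps more than Kato's operation does, since only the lines themselves are removed.

The second question is an extension problem. By a theorem of Siu [Si75], a meromorphic map to a compact K\"ahler manifold extends across any analytic set of codimension at least two. Hence a copy of $V$ in a compact K\"ahler $N$-manifold is dense. Extension fails for general compact targets, but maps between manifolds of equal dimension behave better than others; see the survey [Iv08]. Theorem 1 and Corollary 1 show that it still fails for open embeddings of $V$. The line in Theorem 1 cannot be replaced by a finite set.

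The third question comes from Hartshorne's conjecture [Ha70, III.4.5]. It predicts that two submanifolds of a projective manifold meet if their normal bundles are ample and their dimensions add up to at least the ambient dimension. Partial results are in [FL82], [Ba87], [BPS90] and [Pe09], and the analytic approach is surveyed in [Ba99]. In particular, for Griffiths positive normal bundles the conjecture holds when one of the submanifolds has a neighborhood biholomorphic to an open subset of $\PP^N$ [Pe09, Section 2]. De Oliveira [DeO01] constructed a pseudoconcave surface containing two disjoint lines, and used disjoint positive curves to show that its boundary cannot be filled. Theorem 3 gives a compact counterpart in every codimension at least two. Its first case is a compact fourfold with two disjoint planes, each having the neighborhood of a plane in $\PP^4$. Our manifolds are not K\"ahler, and we make no claim about the projective conjecture.

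The construction builds on work of Guillot [Gu07]. He obtained compact threefolds as quotients of domains in $\PP^3$ by convex cocompact Kleinian groups. He also related the case of triangle groups to Halphen's equations, where $\CC^3$ appears as an open subset. The quotient in Section 1 is bimeromorphic to a bundle of such threefolds over $\PP^{N-3}$, and the differential invariants in Lemma 2 are the classical ones from that theory. The new steps are the choice of birational model and the estimate in Lemma 2, which allow all of $V$ to be inserted.

\bigskip

\noindent{\bf SECTION 1}

\bigskip

Fix $N\ge3$. We first construct a singular compact space with two disjoint algebraic open subsets, and then put a copy of $V$ into each of them.

Let $\overline{\HH}$ be the set of nonzero positive semidefinite Hermitian $2\times2$ matrices, taken up to positive multiples. It is a closed 3-ball on which $PSL_2(\CC)$ acts by $h\mapsto ghg^*$. Its interior $\HH$ is hyperbolic space. Its boundary is identified with $\PP^1$ by $[aa^*]\mapsto[a]$, for column vectors $a\in\CC^2\setminus0$.

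Let $\Gamma\subset PSL_2(\CC)$ be the Fuchsian triangle group of type $(2,3,7)$ acting on the unit disc $\Omega_1$. Let $\Omega_2\subset\PP^1$ be the complement of the closed disc, and $\Omega=\Omega_1\cup\Omega_2$. We use three standard facts.

\smallskip

\noindent 1) $\Gamma$ is generated by elements that have a fixed point in $\Omega_1$.

\noindent 2) $\Omega_i/\Gamma\simeq\PP^1$, and the quotient map is branched over three points.

\noindent 3) $\Gamma$ acts properly discontinuously and cocompactly on $\HH\cup\Omega$, which is equivariantly homeomorphic to $\Omega_1\times[-1,1]$.

\smallskip

Let $W$ be the set of tuples $(\beta,a,b,p,q)$, where $\beta=(\beta_0,\dots,\beta_{N-3})\in\CC^{N-2}\setminus0$ and $a,b,(p,q)\in\CC^2\setminus0$, modulo
\begin{equation}
(\beta,a,b,p,q)\sim(\rho\beta,\ \lambda a,\ \mu b,\ \nu\rho^2\lambda^3\mu\,p,\ \nu q),\qquad \rho,\lambda,\mu,\nu\in\CC^*.
\end{equation}
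This is the $\PP^1$-bundle that compactifies the line bundle $\mathcal O(2,3,1)$ over $\PP^{N-3}\times\PP^1\times\PP^1$. It is a projective manifold of dimension $N$. The group $SL_2(\CC)$ acts on $a$ and $b$ simultaneously. By (1) with $\lambda=\mu=-1$, the element $-I$ acts trivially, so $\Gamma$ acts on $W$.

Put $\Delta=b_1a_2-b_2a_1$, and define $\kappa:W\to\overline{\HH}$ by
$$\kappa=\big[\,|q|^2|\Delta|^4\|\beta\|^4\,aa^*+|p|^2\,bb^*\,\big].$$
Under (1) both summands are multiplied by $|\nu|^2|\rho|^4|\lambda|^6|\mu|^4$. The matrix vanishes only where $p=\Delta=0$, and there we set $\kappa=[aa^*]=[bb^*]$. The point $\kappa$ always lies on the segment joining $[aa^*]$ to $[bb^*]$, so $\kappa$ is continuous at these points too. It is $PSL_2(\CC)$-equivariant. Let
$$D=\kappa^{-1}(\HH\cup\Omega).$$

{\bf Lemma 1} The open set $D$ is connected and simply connected, and it contains $\{q\ne0,\ [a]\in\Omega\}$. The group $\Gamma$ acts on $D$ properly discontinuously. The quotient $Z_0=D/\Gamma$ is a compact, simply connected, normal complex space with quotient singularities.

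\medskip

{\bf Proof} Since $W$ is compact, $\kappa:D\to\HH\cup\Omega$ is proper. By 3), the action on $D$ is therefore properly discontinuous and cocompact. The assertion on the singularities follows.

If $pq\Delta\ne0$, then $\kappa\in\HH$. If $q\ne0$ and $p\Delta=0$, then $\kappa=[a]$. This proves the stated inclusion.

The set $W'=\{pq\Delta\ne0\}$ is connected, and it is the complement in $D$ of a nowhere dense analytic subset. So $D$ is connected and $\pi_1(W')\to\pi_1(D)$ is onto. Now $W'$ is a $\CC^*$-bundle over the product of $\PP^{N-3}$ with the complement of the diagonal in $\PP^1\times\PP^1$. This base is simply connected, so $\pi_1(W')$ is generated by a loop in one fiber. Choose a fiber with $[a]\in\Omega$. The loop then contracts in the affine line $\{q\ne0\}$, which lies in $D$. Thus $D$ is simply connected.

By Armstrong's theorem [Ar68], $\pi_1(D/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements that have a fixed point in $D$. An element fixing $[a]\in\Omega_1$ fixes the point $(\beta,a,a,0,1)$ of $D$. Hence $Z_0$ is simply connected by 1). \hfill$\square$

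\medskip

For $i=1,2$ let
$$\overline U_i=\{[a]\in\Omega_i\}/\Gamma .$$
This is a normal projective variety. Indeed, let $\Gamma'\subset\Gamma$ be a torsion-free normal subgroup of finite index. The quotient by $\Gamma'$ is a tower of two $\PP^1$-bundles over $\PP^{N-3}\times(\Omega_i/\Gamma')$, so it is a projective manifold, and $\overline U_i$ is a finite quotient of it.

The equations $p=0$ and $q=0$ define disjoint divisors $E_i$ and $R_i$ in $\overline U_i$. Put $U_i=\overline U_i\setminus R_i$. The variety $\overline U_i$ is not a subset of $Z_0$, but by Lemma 1 the sets $U_1$ and $U_2$ are disjoint open subsets of $Z_0$.

The next lemma gives a birational map from $V$ to $\overline U_i$ whose degenerations all take place over the compact subset $E_i$ of $U_i$. We drop the index $i$.

\medskip

{\bf Lemma 2} There are dense Zariski open sets $V^\circ\subset V$ and $U^\circ\subset U\setminus E$, and an algebraic isomorphism $\Phi:V^\circ\to U^\circ$, with the following property. If $P_j\in V^\circ$ converges to a point of $V\setminus V^\circ$, then every limit point of $\Phi(P_j)$ in $\overline U$ lies on $E$.

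\medskip

{\bf Proof} After conjugating $\Gamma$, we may assume that $\Omega_i$ is the unit disc, with coordinate $z=a_1/a_2$. Let $s:\Omega_i\to\PP^1$ be the quotient map, normalized to have branch values $0,1,\infty$.

First we find coordinates on $\overline U$. For small $t$ put $\sigma(t)=s([a+tb])$, and define
$$y=\frac{\sigma''(0)}{\sigma'(0)^2},\qquad r=\frac{p\,\sigma'(0)}{q\,\beta_0^2\,\Delta^2}.$$
The function $\sigma$ does not change when an element of $\Gamma$ is applied to $a$ and $b$. Under (1), $\sigma'(0)$ is multiplied by $\mu/\lambda$ and $\sigma''(0)$ by $(\mu/\lambda)^2$. Hence $s$, $y$ and $r$ are meromorphic functions on $\overline U$. They are rational because $\overline U$ is projective.

Where $q\Delta\ne0$ we can normalize so that $a=(z,1)$, $\Delta=1$ and $q=1$. Then $b=(1+zb_2,b_2)$, and $[a+tb]$ has coordinate $z+t-b_2t^2+O(t^3)$. This gives
\begin{equation}
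y=\frac{s''(z)}{s'(z)^2}-\frac{2b_2}{s'(z)},\qquad r=\frac{p\,s'(z)}{\beta_0^2}.
\end{equation}
Let $U^\circ$ be the set where $\beta_0\,pq\Delta\ne0$ and $s\ne0,1,\infty$. The group $\Gamma$ acts freely and transitively on the fibers of $s$ over $\CC\setminus\{0,1\}$. So by (2), the functions $\beta_j/\beta_0$, $s$, $y$, $r$ give an isomorphism
$$U^\circ\simeq\CC^{N-3}\times(\CC\setminus\{0,1\})\times\CC\times\CC^*.$$

Next we define $\Phi$. Choose a compact set $K\subset\Omega_i$ that meets every $\Gamma$-orbit, and put
$$\theta=\min\{|s|,\ |s-1|,\ 1/|s|\}\le1 .$$
Below, $C$ denotes various positive constants. The zeros and poles of $s'$, and the poles of $s''$, lie over $0,1,\infty$. Near a point $z_0$ over one of these values we have $\theta\le C|z-z_0|$. So there is an integer $m\ge 1$ such that
\begin{equation}
|s'(z)|^{-1}\le C\theta^{-m},\qquad |s''(z)|\le C\theta^{-m}\qquad(z\in K,\ \theta\ne0).
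\end{equation}
Let $n=8m+6$ and $\varphi(s)=s^n+s^{-n}+(s-1)^{-n}$. Then
\begin{equation}
\theta^{-n}\le C\max\{1,|\varphi|\}.
\end{equation}
Let $V^\circ=\{x_0v_1w(w-x_0)\ne0\}$, and define $\Phi:V^\circ\to U^\circ$ by
$$[\beta]=[x],\qquad s=\frac{w}{x_0},\qquad y=\frac{v_2}{v_1}-\varphi(s),\qquad r=\frac{v_1}{x_0}.$$
These equations can be solved uniquely for $x/x_0$, $w/x_0$ and $v/x_0$, so $\Phi$ is an isomorphism.

It remains to estimate how far $\Phi(P)$ is from $E$. Write $P=[x:w:v]\in V^\circ$ with $\|(x,w)\|=1$. Represent $\Phi(P)$ with $\beta=x$, $a=(z,1)$, $z\in K$ and $\Delta=q=1$. By (2), $p=x_0v_1/s'(z)$. Now use (1) to make $\beta$ and $b$ unit vectors, keeping $a$ and $q$. The coordinate $p$ becomes $\tilde p$, where
$$|\tilde p|=\frac{|x_0|\,|v_1|}{|s'(z)|\,\|x\|^2\,\|b\|}.$$
We bound the factors in turn.

Since $\Delta=1$ and $|z|<1$, we have $\max\{1,|b_2|\}\le C\|b\|$. Together with (2) and (3), this gives $\max\{1,|y|\}\le C\theta^{-3m}\|b\|$. Also
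$$1=\|x\|^2+|s|^2|x_0|^2\le(1+|s|^2)\|x\|^2\le2\theta^{-2}\|x\|^2 .$$
Using (3) once more for $|s'(z)|^{-1}$, we obtain
\begin{equation}
|\tilde p|\le C\,\theta^{-4m-2}\,|x_0|\,\frac{|v_1|}{\max\{1,|y|\}}.
\end{equation}
The last fraction in (5) is at most $|v_1|$. On the other hand $v_1\varphi=v_2-v_1y$, so
$$|v_1|\max\{1,|\varphi|\}\le2\|v\|\max\{1,|y|\}.$$
By (4), the fraction is therefore also at most $C\|v\|\theta^n$. We take the geometric mean of these two bounds. Since $n/2=4m+3$, we get
\begin{equation}
|\tilde p|\le C\,\theta\,|x_0|\,\big(|v_1|\,\|v\|\big)^{1/2}.
\end{equation}

Suppose that $P_j$ converges to a point of $V\setminus V^\circ$. The limit is not on $L$, so $\|v\|$ stays bounded. At the limit, either $x_0=0$, or $v_1=0$, or $x_0\ne0$ and $w/x_0\in\{0,1\}$. In the last case $\theta\to0$. In all three cases (6) gives $\tilde p\to0$. The other coordinates of our representatives stay in a compact set: $\|\beta\|=\|b\|=q=1$ and $z\in K$. So every limit point of $\Phi(P_j)$ lies on $E$. \hfill$\square$

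\medskip

{\bf Theorem 1} For every $N\ge3$ there is a simply connected compact complex $N$-manifold $Z$ containing two disjoint open subsets, each biholomorphic to $\PP^N\setminus L$.

\medskip

{\bf Proof} Fix $i$ and keep the notation of Lemma 2. Let $G$ be obtained by gluing $V$ to $\overline U\setminus E$ along $\Phi$. By Lemma 2, the graph of $\Phi$ is closed in $V\times(\overline U\setminus E)$ for the classical topology. Being constructible, it is Zariski closed. So $G$ is a separated irreducible algebraic variety. By Nagata's theorem [Na62], $G$ is a dense open subset of a complete variety $\overline G$.

Choose a continuous function $\chi:\overline U\to[0,1]$ with $\chi^{-1}(0)=E$ and $\chi^{-1}(1)=R$. Extend its restriction to $\overline U\setminus E$ by zero to $\overline G$. The extension is continuous, because the sets $\{\chi\ge c\}$ with $c>0$ are compact in $\overline U\setminus E$. Put $U'=\overline G\setminus R=\{\chi<1\}$. Then $V\subset U'$, because $V$ meets $\overline U\setminus E$ only in $U^\circ$.

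Glue $Z_0\setminus E$ to $U'$ along their common open subset $U\setminus E=\{0<\chi<1\}$. If two points of the resulting space do not lie in the same piece, then one has $\chi=0$ and the other lies in $Z_0\setminus U$. These are separated by the open sets $\{\chi<1/2\}\subset U'$ and $Z_0\setminus\{\chi\le1/2\}$. So the space is Hausdorff. It is compact, being the union of the compact sets $\{\chi\le1/2\}\subset U'$ and $Z_0\setminus\{\chi<1/2\}$.

Carry out this replacement in both $U_1$ and $U_2$. We get a reduced irreducible compact complex space $Z_1$ with two disjoint open subsets biholomorphic to $V$. It is bimeromorphic to $Z_0$, since each $\overline G$ is birational to the corresponding $\overline U$ and agrees with it along $\overline U\setminus E$. Let $Z\to Z_1$ be a resolution of singularities that is an isomorphism over the smooth locus [BM97]. Then $Z$ still contains both copies of $V$.

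Bimeromorphic compact manifolds have the same fundamental group, so $\pi_1(Z)$ is the fundamental group of a resolution of $Z_0$. Resolving quotient singularities does not change the fundamental group [Ko93, Theorem 7.8]. By Lemma 1, $Z$ is simply connected. \hfill$\square$

\medskip

{\bf Corollary 1} The inclusion of either copy of $\PP^N\setminus L$ in $Z$ has no meromorphic extension to $\PP^N$. The manifold $Z$ is not bimeromorphic to a K\"ahler manifold.

\medskip

{\bf Proof} The graph of an extension would be a compact irreducible space. Its image in $Z$ would be an analytic set with an interior point, hence all of $Z$. The part of the graph over $V$ is dense, so $V$ would be dense in $Z$. This is impossible, since $V$ misses the other copy. The second assertion now follows from Siu's theorem, because $L$ has codimension $N-1\ge2$. \hfill$\square$

\bigskip

\noindent{\bf SECTION 2}

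\bigskip

A tube around a line has the same boundary as a tube around a linear $\PP^{N-2}$, but lies on the opposite side of it. So the complement of the first tube can always be glued to the complement of the second. Doing this with $\PP^N$ as one of the two manifolds produces nothing new. The manifold of Theorem 1 has room for two such gluings.

\medskip

{\bf Lemma 3} Let $Y$ and $M$ be compact complex $N$-manifolds, $N\ge3$. Suppose that $Y$ contains a line $\ell$ and that $M$ contains $V$ as an open subset. Then there is a compact complex manifold $Y\#M$ that contains $Y\setminus\ell$ as an open subset. Its complement has a neighborhood identified with a neighborhood of $M\setminus V$ in $M$, the complement itself corresponding to $M\setminus V$. Moreover $\pi_1(Y\#M)=\pi_1(Y)*\pi_1(M)$.

\medskip

{\bf Proof} The automorphisms $[x:w:v]\mapsto[cx:cw:v]$ multiply $\tau$ by $|c|$. So we can identify an arbitrarily small neighborhood of $\ell$ with $\{\tau<2\}$. Glue $Y\setminus\ell$ to $M\setminus\{\tau\ge1\}$ along their common open subset $\{0<\tau<1\}$.

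Consider a sequence in this subset. If it converges to a point outside the subset in the first piece, then $\tau\to1$. If it does so in the second piece, then $\tau\to0$, because the sets $\{\tau\ge c\}\subset V$ with $c>0$ are compact. These cases exclude each other, so the result is Hausdorff.

The glued manifold is the union of the compact connected sets $Y\setminus\{\tau<1/2\}$ and $M\setminus\{\tau>1/2\}$. Their intersection $\{\tau=1/2\}$ is an $S^{2N-3}$-bundle over $\PP^1$, so it is simply connected. Each of the two sets is the complement of a tubular neighborhood of a submanifold of real codimension at least four. Their fundamental groups are therefore $\pi_1(Y)$ and $\pi_1(M)$, and van Kampen's theorem applies. \hfill$\square$

\medskip

{\bf Theorem 2} Let $N\ge3$, and let $Y_1,\dots,Y_k$ be compact complex $N$-manifolds with lines $\ell_i\subset Y_i$. Then the $Y_i$ have a sum along the $\ell_i$ whose fundamental group is $\pi_1(Y_1)*\dots*\pi_1(Y_k)$. In particular, for every $k$ there is a simply connected compact complex $N$-manifold $M_k$ containing $k$ pairwise disjoint open copies of $\PP^N\setminus L$.

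\medskip

{\bf Proof} We first construct $M_k$ by induction. We also require $M_k$ to contain a line with a neighborhood disjoint from the $k$ copies. For $M_1$ take the manifold $Z$ of Theorem 1, with one copy of $V$ and a line in the other.

Given $M_k$, apply Lemma 3 to its extra line and to the first copy of $V$ in $Z$. Choose the tube $\{\tau<2\}$ disjoint from the $k$ copies. Then $M_{k+1}=M_k\#Z$ is simply connected. It contains the $k$ old copies and the second copy in $Z$. The gluing region $\{0<\tau<1\}$ is disjoint from all of these, and it contains the line
$$\{2x_0=v_1,\ \ 2w=v_2,\ \ x_j=0\text{ for }j\ge1\}.$$
This completes the induction.

Now apply Lemma 3 successively to $(Y_i,\ell_i)$ and the $i$-th copy of $V$ in $M_k$. Each step replaces that copy by $Y_i\setminus\ell_i$, leaves its complement unchanged, and adds the free factor $\pi_1(Y_i)$. \hfill$\square$

\medskip

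A compact complex manifold of dimension $N\ge 2$ with strictly pseudoconvex boundary has only one boundary component [KoRo65]. In every dimension $N\ge 3$, a single negative Levi eigenvalue removes all bounds on the number of components.

\medskip

{\bf Corollary 2} For all $N\ge3$ and $k\ge1$ there is a compact complex $N$-manifold with $k$ boundary components, on each of which the Levi form has $N-2$ positive eigenvalues and one negative eigenvalue.

\medskip

{\bf Proof} Remove the tube $\{\tau>1\}$ from each of the $k$ copies of $V$ in $M_k$. What remains is connected. Near each boundary component it is defined by $\|x\|^2+|w|^2-\|v\|^2\le0$. This Hermitian form has signature $(N-1,2)$, so the Levi form has signature $(N-2,1)$. \hfill$\square$

\bigskip

\noindent{\bf SECTION 3}

\bigskip

We turn to intersections. For a hypersurface, compactness alone is enough. The following proposition is well known, and a similar argument appears in the remark at the end of Section 1 of [DeO01]. We include it because it marks the exact limit of our construction.

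\medskip

{\bf Proposition 1} Let $M$ be a compact complex manifold and $X\subset M$ a smooth compact hypersurface with ample normal bundle. Then $X$ meets every compact submanifold $Y\subsetneq M$ of positive dimension with ample normal bundle.

\medskip

{\bf Proof} By [Sc73], the complement of a compact hypersurface with positive normal bundle in a compact manifold is strongly pseudoconvex. By [Gr58], it is then holomorphically convex. Being noncompact, $M\setminus X$ carries a nonconstant holomorphic function $f$.

Suppose that $Y\subset M\setminus X$. Then $f$ is constant on $Y$, and we may assume that it vanishes there, to some finite order $j\ge1$. Its leading term is a nonzero section of $S^jN_Y^*$. The manifold $Y$ is projective, since $\det N_Y$ is ample. Restrict the section to the normalization of a curve in $Y$ on which it does not vanish identically. We obtain a quotient line bundle of degree at most zero of the pullback of $S^jN_Y$. This contradicts ampleness. \hfill$\square$

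\medskip

In particular, no compact complex $N$-manifold with $N\ge2$ contains two disjoint open copies of the complement of a finite set in $\PP^N$. Each copy would contain a hyperplane.

\medskip

{\bf Theorem 3} Let $1\le d,e\le N-1$ and $d+e\ge N$. The following are equivalent.

\smallskip

\noindent i) In every compact complex $N$-manifold, any two compact submanifolds of dimensions $d$ and $e$ with ample normal bundles meet.

\noindent ii) $d=N-1$ or $e=N-1$.

\smallskip

\noindent Moreover, let $N\ge 3$ and let $X_1,\dots,X_k\subset\PP^N$ be any compact submanifolds of codimension at least two. Then suitable neighborhoods of the $X_i$ in $\PP^N$ are biholomorphic to pairwise disjoint open subsets of one simply connected compact complex $N$-manifold.

\medskip

{\bf Proof} Proposition 1 shows that ii) implies i).

A general line of $\PP^N$ misses $X_i$. So after a projective transformation $X_i\subset V$, and we place it in the $i$-th copy of $V$ in $M_k$. This proves the last assertion.

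If ii) fails, then $N\ge4$ and $d,e\le N-2$. Apply the last assertion to linear subspaces of dimensions $d$ and $e$. Their normal bundles are direct sums of copies of $\mathcal O(1)$, so i) fails. \hfill$\square$

\medskip

{\bf Remark} The submanifolds in Theorem 3 have Griffiths positive normal bundles, and their deformations cover open subsets of $M_k$. In a projective manifold, compactness of the components of the cycle space would make these deformations cover the whole manifold, and the criteria of [FL82] and [Ba87] would force an intersection. Compactness of the ambient manifold cannot replace compactness of its cycle spaces in those arguments.

\medskip

{\bf Remark} We do not know whether Theorem 1 remains true when $L$ is replaced by an arbitrary curve in $\PP^N$.

\end{document}
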